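# Fragmentation threshold and exact fractal dimensions in the decimated Hilbert space of the random-field Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pietracaprina and Laflorencie decimated the Hilbert space of the random-field Heisenberg chain by keeping the configurations whose diagonal energy lies in $(-\Lambda,\Lambda)$, and studied the resulting clusters numerically up to 28 sites. We determine these clusters rigorously in the thermodynamic limit. A giant cluster exists if and only if the disorder satisfies $h\le\Lambda$. Above this threshold we give an exact formula for the typical fractal dimension. At strong disorder it equals $\Lambda/h$, while the largest cluster has dimension $(2\Lambda+1)/h$. Assuming quasi-local integrals of motion, we also prove that eigenstates of the undecimated chain have participation entropy $\pi L/(4h)$ to leading order. A modified decimation approaches this value at polynomial cost.

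## 1. Introduction

Strong disorder is expected to prevent an interacting quantum chain from thermalizing [1]. Proofs of this many-body localization (MBL) exist for several classes of chains, mostly under an assumption on level spacings called limited level attraction [2–4].

In the spin basis, MBL eigenstates occupy about $\mathcal N^D$ of the $\mathcal N$ configurations. Exact diagonalization gives $D\propto1/h$ at large disorder $h$ [5], and counting local resonances explains this scaling heuristically [5–7].

Pietracaprina and Laflorencie [8] used this sparsity to discard every configuration whose diagonal energy exceeds a cutoff $\Lambda$ in modulus. The surviving graph breaks into clusters. They fitted cluster dimensions $D\sim h^{-\beta}$, with $\beta\approx0.75$ for the largest cluster and $\beta\approx1$ for the cluster of a highest-degree vertex. They also found a crossing of participation entropies near $h=4$. They distinguished their construction from the Fock-space percolation of Roy, Chalker and Logan [9,10], which discards edges by a local rule (see also [11]). To our knowledge, the limit $L\to\infty$ of their scheme has not been determined.

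In this work we determine it. The key step is to show that a large chain carries its own energy reservoir, which reduces the global energy constraint to a local rule. This gives the threshold $h^*=\Lambda$ and the cluster dimensions, and shows that neither fitted exponent is asymptotic for a typical sample. These results are unconditional. We then compute the strong-disorder multifractal dimension of the full chain under an explicit localization hypothesis, and compare it with the decimated one.

## 2. Model

We consider a ring of even length $L$ with

$$\mathcal H=\sum_{i=1}^L\left(\mathbf S_i\cdot\mathbf S_{i+1}+h_iS_i^z\right),\tag{1}$$

where the $h_i$ are independent and uniform on $[-h,h]$. Let $X$ be the set of configurations $s_i=\pm\frac12$ with zero magnetization, and $\mathcal N=|X|$. The diagonal energy is

$$\mu(s)=\sum_i\left(s_is_{i+1}+h_is_i\right).$$

Bond $i$ joins sites $i$ and $i+1$. If $s_i\ne s_{i+1}$, exchanging these spins has matrix element $\frac12$ and changes $\mu$ by

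$$\omega_i(s)=-2s_i\,\delta_i(s),\qquad \delta_i(s)=d_i+s_{i-1}-s_{i+2},\qquad d_i=h_i-h_{i+1}.\tag{2}$$

We call $\{i-1,\dots,i+2\}$ the *cell* of bond $i$. Exchanges on bonds at distance at least 3 do not affect each other. The variable $d_i$ has density $(2h-|d|)/(4h^2)$ on $[-2h,2h]$.

The limit $L\to\infty$ is always taken first, and "w.h.p." means with probability tending to one in this limit. The *dimension* of a set of configurations is $L^{-1}\log_2$ of its size. We write $\mathbb P$ for the joint law of the fields and of independent unbiased spins.

## 3. Decimation and Hilbert space fragmentation

### 3.1 Decimation rules

As in [8], fix $\Lambda>\frac12$. The surviving *vertices* form the set

$$W=\{s\in X:|\mu(s)|<\Lambda\},$$

and $\mathcal H_\Lambda$ is the restriction of $\mathcal H$ to $W$. The *cluster* $\mathcal C(s)$ is the connected component of $s$ in its graph. A property holds for *almost all vertices* if the fraction of $W$ violating it tends to zero in probability.

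Call an exchange *allowed* if $|\delta_i(s)|<2\Lambda$. Let $\mathcal K(s)$ be the set reached from $s$ by allowed exchanges, with no constraint on $\mu$. This is the percolation cluster of [10] with resonance threshold $2\Lambda$. Clearly

$$\mathcal C(s)\subset\mathcal K(s)\cap W.\tag{3}$$

The converse is not automatic, because a path of allowed exchanges generally leaves $W$.

**Lemma 1.** *W.h.p. $|W|\ge c\,2^L/L$. Hence almost all vertices avoid any event of $\mathbb P$-probability $o(1/L)$.*

*Proof.* Put $I(s)=\sum_i s_is_{i+1}$, and let $g$ be the centred Gaussian density of variance $Lh^2/12$. By the local limit theorem for densities, $s\in X$ survives with probability $2\Lambda g(I(s))+o(L^{-1/2})$, uniformly in $s$. The mean of $I^2$ over $X$ is $O(L)$, so $\mathbb E|W|\ge c'\,2^L/L$.

If $s$ and $s'$ agree on $n$ sites, their field energies are $A+B$ and $A-B$. Here $A$ and $B$ are independent sums of $n$ and $L-n$ uniform variables. For $|n-L/2|\le L^{2/3}$, the same theorem shows that both survive with probability $4\Lambda^2g(I(s))g(I(s'))+o(1/L)$. The other pairs number at most $2\cdot4^Le^{-2L^{1/3}}$.

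Thus $\operatorname{Var}|W|=o((\mathbb E|W|)^2)$. Chebyshev's inequality gives the first claim, and Markov's inequality the second. ∎

For $h>\Lambda$, call $a$ a *trap* if $d_{a-1}\ge2\Lambda$ and $d_{a+1}\le-2\Lambda$. Traps have density $\frac14(1-\Lambda/h)^4$. A trap is an *anchor* of $s$ if $s_a=s_{a+1}=-\frac12$. Anchors are the shortest of the frozen domains found in [10].

At an anchor, (2) gives $\delta_{a-1}\ge2\Lambda$ and $\delta_{a+1}\le-2\Lambda$, whatever the other spins are. So no allowed exchange destroys an anchor, and by reversibility none creates one. Consecutive anchors $a<a'$ delimit a *block* $B=\{a+1,\dots,a'\}$ whose end spins are frozen. Therefore

$$\mathcal K(s)=\prod_B\mathcal K_B(s),\tag{4}$$

where $\mathcal K_B$ is the set of patterns reached by allowed exchanges inside $B$.

### 3.2 Energy reservoirs

We begin with the classical one-dimensional rearrangement argument.

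**Lemma 2.** *Let $|\omega_1|,\dots,|\omega_m|<a$ and $e\in\mathbb R$. The sets $A$ with $|e+\sum_{j\in A}\omega_j|<a$ are connected under adding or removing one element.*

*Proof.* To go from $A$ to $A'$, switch each element of $A\triangle A'$ once. While increments of both signs remain, take a negative one if the current value is nonnegative, and a positive one otherwise. This stays in $(-a,a)$. Afterwards the value moves monotonically to its endpoint. ∎

Let $R$ be a set of antiparallel bonds of $s$, at mutual distance at least 3, with $|\omega_i(s)|<\Lambda$. Let $Q(s,R)$ be the set of vertices of $W$ obtained from $s$ by exchanging a subset of $R$. By Lemma 2, $Q(s,R)$ lies in one cluster.

We call $R$ a *reservoir* if every number of modulus at most $L^{4/5}$ is within $L^{-3}$ of a subset sum of $\{\omega_i(s)\}_{i\in R}$. We also use the margin condition

$$\big||d_i+a|-2\Lambda\big|>2L^{-3}\quad\text{for all } i\text{ and all }a\in\{0,\pm1\}.\tag{5}$$

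**Lemma 3.** *Assume (5). Let $s^0,\dots,s^m\in X$ be a path of allowed exchanges with $|\mu(s^k)|\le L^{4/5}-\Lambda$. Suppose that the step $s^k\to s^{k+1}$ occurs at distance at least 3 from a reservoir $R_k$ of $s^k$. Suppose also that $R_k$ and $R_{k+1}$ are equal or at distance at least 3. Then all the sets $Q(s^k,R_k)$ and $Q(s^{k+1},R_k)$ are nonempty and lie in one cluster.*

*Proof.* Let step $k$ change the energy by $\omega$. Exchange a subset of $R_k$ that brings the energy within $L^{-3}$ of $-\omega/2$. By (5), $|\omega|/2+L^{-3}<\Lambda$, so the step now starts and ends in $W$. It joins $Q(s^k,R_k)$ to $Q(s^{k+1},R_k)$.

Both $Q(s^{k+1},R_k)$ and $Q(s^{k+1},R_{k+1})$ lie in $Q(s^{k+1},R_k\cup R_{k+1})$, which is connected by Lemma 2. ∎

Let $\ell=\lceil C_1\ln L\rceil$, with $C_1=C_1(h,\Lambda)$ large. A vertex is *regular* if (5) holds together with the following conditions.

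- **(R1)** On every arc, the sums of $s_i$ and of $s_is_{i+1}+h_is_i$ are at most $L^{2/3}$ in modulus.
- **(R2)** Every arc of $\lceil L^{9/10}\rceil$ sites contains a reservoir, together with its cells.
- **(R3)** If $h>\Lambda$, every arc of $\ell$ sites contains an anchor. If $h\le\Lambda$, every such arc contains three consecutive alternating spins, and a bond of each parity with $|d_i|<2\Lambda-1$.

**Lemma 4.** *Almost all vertices are regular.*

*Proof.* By Lemma 1 it suffices to bound each failure probability by $o(1/L)$. Condition (5) fails with probability $O(L^{-2})$. Hoeffding's inequality gives (R1), and independence on disjoint cells gives (R3).

For (R2) we use the random subset sum theorem [12]. It states that, for $\epsilon<\frac13$ and $n\ge C\ln(1/\epsilon)$, the subset sums of $n$ independent uniform variables on $[-1,1]$ come within $\epsilon$ of every point of $[-\frac12,\frac12]$, with probability at least $1-\epsilon$.

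Cut the arc into disjoint cells. With probability $\frac14$, a cell has equal outer spins and opposite inner spins, and then $\omega_i=\pm d_i$. The density of this variable is bounded below on $[-\eta,\eta]$, where $\eta=\min(h,\Lambda/2)$. By independent thinning we obtain $cL^{9/10}$ bonds whose $\omega_i$ are independent and uniform on $[-\eta,\eta]$, except with stretched-exponentially small probability.

Split these bonds into two halves. Up to a similar exception, partial sums of the positive, or of the negative, values in the first half come within $\eta/2$ of every target of modulus at most $L^{4/5}$. Apply the subset sum theorem to the second half with $\epsilon=L^{-4}$ to correct the remainder. A union bound over the $L$ arcs finishes the proof. ∎

### 3.3 Hilbert space clusterization

**Theorem 1.**

*(a) If $h\le\Lambda$, then w.h.p. one cluster contains all but a vanishing fraction of $W$.*

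*(b) If $h>\Lambda$, then for almost all vertices $s$, the cluster $\mathcal C(s)$ contains all but a vanishing fraction of $\mathcal K(s)\cap W$. W.h.p. every cluster has dimension at most $1-\frac1{20}(1-\Lambda/h)^4$.*

The threshold agrees with the value proposed for the local rule in [10], on the basis of frozen domains and numerics.

*Proof.* Call a path of allowed exchanges from $s$ to $s'$ a *sweep* if each step has a cut position $y\in[0,L]$ with two properties:

- the exchanged bond is within distance $L^{3/4}$ of $y$ on the ring;
- beyond that distance from $y$, the configuration equals $s'$ on $(0,y]$ and $s$ on $(y,L]$.

Two regular vertices joined by a sweep lie in the same cluster. Indeed, (R1) gives $|\mu|=O(L^{3/4})$ along the path. Lemma 3 then applies with a reservoir of $s$ near $3L/4$ when $y\le L/2$, and a reservoir of $s'$ near $L/4$ when $y>L/2$.

*(b)* Let $s$ and $s'\in\mathcal K(s)$ be regular vertices. Put the origin at an anchor, and convert the blocks of (4) from $s$ to $s'$ one after another. By (R3) this is a sweep, so

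$$\mathcal C(s)\supset\{\text{regular vertices of }\mathcal K(s)\}.\tag{6}$$

Lemma 4 and Markov's inequality give the first claim.

At a trap $a$, the pair $(s_a,s_{a+1})$ is either $\downarrow\downarrow$ throughout $\mathcal K(s)$ or nowhere in it. It therefore takes at most three values. The traps at even sites involve disjoint pairs, and they number $\frac L8(1-\Lambda/h)^4+o(L)$. Since $\frac18\log_2\frac43>\frac1{20}$, the second claim follows.

*(a)* We construct a sweep between any two regular vertices. Let $b_i=1$ if $s_i\ne s_{i+1}$, and $b_i=0$ otherwise. An exchange on bond $i$ acts on the triple $b_{i-1}b_ib_{i+1}$ as

$$110\leftrightarrow011\qquad\text{or}\qquad010\leftrightarrow111.$$

The first type has $\delta_i=d_i$. It is allowed because $|d_i|<2h\le2\Lambda$. So a dimer "11" can pass through any letter, shifting that letter by two places. These are the mobile dimers of the folded XXZ chain [13]. The second type is allowed whenever $|d_i|<2\Lambda-1$.

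To perform an exchange of the second type on an arbitrary bond $i$, use (R3) to choose $1\le k\le\ell$ with $|d_{i-2k}|<2\Lambda-1$. Move $k$ disjoint dimers from the left of the triple to its right, nearest first. The triple is now centred at $i-2k$, where the exchange is allowed. Perform it and return the dimers. The net effect is exactly the desired exchange.

Now convert $s$ into $s'$ from left to right. At stage $y$, the configuration is $s'_1\cdots s'_y$, followed by $s$ with its first $u$ up spins and first $y-u$ down spins deleted. Here $u$ counts the up spins in $s'_1\cdots s'_y$. To reach stage $y+1$, bring the nearest spin of the required sign to site $y+1$ by adjacent exchanges.

By (R1), these exchanges lie in $(y,y+5L^{2/3}]$, and the configuration further right is that of $s$. By (R3), the $\ell(\ell+1)$ sites of the ring ending at $y$ supply $\ell$ disjoint dimers. The resulting path is a sweep, and Lemma 4 concludes. ∎

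#### 3.3.1 Largest component

Call a bond *open* if $|d_i|<2\Lambda+1$. Only open bonds can carry allowed exchanges. For $h\ge\Lambda+\frac12$ their density is

$$p=1-\Big(1-\frac{2\Lambda+1}{2h}\Big)^2 .$$

Given $h_i$, bond $i$ is open with probability at most $(2\Lambda+1)/h$.

An open bond is *isolated* if no other open bond lies within distance 3. Isolated bonds have disjoint cells with frozen outer spins. Non-isolated open bonds have density $O(h^{-2})$. Here and in the rest of Section 3, constants in $O(\cdot)$ depend only on $\Lambda$.

A maximal run of $k$ open bonds conserves the magnetization of its $k+1$ sites, so it has at most $2^k$ accessible states. Hence

$$|\mathcal K(s)|\le2^{\#\text{open bonds}}.\tag{7}$$

**Theorem 2.** *For $h\ge\Lambda+\frac12$, the largest cluster $\mathcal C_{\rm L}$ has w.h.p. dimension $D_{\rm L}\le p+o(1)$. For large $h$, w.h.p.*

$$D_{\rm L}=\frac{2\Lambda+1}{h}+O(h^{-2}).\tag{8}$$

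*Moreover, $\mathbb E|\mathcal C_{\rm L}|\le2\,[1+(2\Lambda+1)/h]^L$.*

Thus $\beta=1$, both for a typical sample and for the disorder-averaged size fitted in [8].

*Proof.* The upper bounds follow from (7), using the law of large numbers for $D_{\rm L}$ and successive conditioning for the mean.

For the lower bound we use the following *tuning construction*. Fix an arc of $\lceil L^{9/10}\rceil$ sites and a spin pattern on it that contains a reservoir $R$. Such a pattern exists w.h.p. Prescribe any spins in the cells of the isolated bonds that avoid this arc. This fixes $O(L/h)$ spins.

The remaining spins can be chosen so that $s\in X$ and $\mu(s)$ is within $O(h)$ of any target in $[-L,L]$. Indeed, placing the required number of up spins on the largest remaining fields gives $\mu\ge hL/4-O(L)$. Placing them on the smallest gives $\mu\le-hL/4+O(L)$. One passes between these arrangements by transpositions, each changing $\mu$ by $O(h)$.

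For each isolated bond avoiding the arc, choose the outer spins so that $|\delta_i|<2\Lambda$, and take opposite inner spins. There are $n=(p-O(h^{-2}))L$ such bonds, and their exchanges generate a cube of $2^n$ configurations. Tune the mean energy of the cube to be $O(h)$.

By Chebyshev's inequality, at least half of the cube has $|\mu|<L^{3/4}$. This part is connected by Lemma 2. By Lemma 3, the corresponding sets $Q(\cdot,R)$ are nonempty and lie in one cluster. They are disjoint, so $|\mathcal C_{\rm L}|\ge2^{n-1}$. ∎

#### 3.3.2 Typical clusters

**Theorem 3.** *Let $h>\Lambda$ and $\epsilon>0$. For almost all vertices, the dimension of $\mathcal C(s)$ is within $\epsilon$ of*

$$D(h,\Lambda)=\mathbb E\left[\frac{\log_2|\mathcal K_B|}{|B|}\right],\tag{9}$$

*where $B$ is the block containing the origin of the infinite chain under $\mathbb P$. At strong disorder,*

$$D(h,\Lambda)=\frac\Lambda h+O(h^{-2}).\tag{10}$$

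Block lengths have exponential tails, so truncating (9) to $|B|\le r$ makes an error exponentially small in $r$.

*Proof.* By (4), $\log_2|\mathcal K(s)|=\sum_iF_i$, where $F_i\in[0,1]$ is the ratio in (9) for the block $B(i)$ containing $i$. We have

$$F_i\mathbf 1_{|B(i)|\le r}\ \le\ F_i\ \le\ F_i\mathbf 1_{|B(i)|\le r}+\mathbf 1_{|B(i)|>r}.$$

Both bounds depend on finitely many sites, and their means tend to $D$ as $r\to\infty$. Apply Hoeffding's inequality to independent subsequences. It shows that the dimension of $\mathcal K(s)$ deviates from $D$ by more than $\epsilon/2$ with exponentially small $\mathbb P$-probability. Lemma 1 transfers this to almost all vertices.

Next consider the sets $\mathcal K$ in which regular vertices make up a fraction below $L^{-2}$. Together they contain at most $2^L/L^2=o(|W|)$ regular vertices. By (3) and (6), almost all vertices therefore satisfy

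$$L^{-2}|\mathcal K(s)|\le|\mathcal C(s)|\le|\mathcal K(s)|,$$

which proves (9).

Finally, an isolated bond contributes a factor 2 to $|\mathcal K(s)|$ exactly when its exchange is allowed. The density of such bonds is $\frac12\cdot\frac{4\Lambda}{2h}+O(h^{-2})$. All other open bonds contribute at most $O(h^{-2})$ to the dimension. ∎

#### 3.3.3 Highest-degree clusters

The "random" clusters of [8] are grown from a vertex of highest degree. Such a vertex turns out to be far from typical.

**Theorem 4.** *For large $h$, w.h.p. every vertex of highest degree has a cluster of dimension $O(h^{-3/2})$.*

*Proof.* On each isolated bond with $|d_i|<2\Lambda+1-1/h$, choose the cell spins so that $0<\omega_i<2\Lambda-1/h$. Use the tuning construction and its reservoir to place $\mu$ in $(-\Lambda,-\Lambda+1/h)$. This vertex has degree $(p-O(h^{-2}))L$. So at any vertex $s$ of highest degree, all but $O(L/h^2)$ open bonds give edges of $\mathcal H_\Lambda$.

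Suppose $\mu(s)=-\Lambda+y$ with $0<y\le\Lambda$. The case $\mu(s)>0$ is the same with all energies reversed. Edges at $s$ satisfy $-y<\omega_i<2\Lambda-y$, so open bonds with $|d_i|\ge2\Lambda+1-y$ give none. Uniformly in $y$, these bonds number at least $cyL/h-o(L)$. Hence $y=O(1/h)$.

We next bound the energy that allowed exchanges can release from $s$. There are three sources.

- Isolated bonds that give edges release at most $y$ each, and there are $O(L/h)$ of them.
- The other isolated bonds release at most $2\Lambda$ each, and there are $O(L/h^2)$ of them.
- A run of $k$ non-isolated open bonds changes $\mu$ by at most $(2\Lambda+2)k^2$. The sum of $k^2$ over these runs is $O(L/h^2)$.

The total is $O(L/h^2)$. In any vertex of $\mathcal C(s)$, the set $A$ of exchanged isolated bonds must therefore satisfy $\sum_{i\in A}|\omega_i|=O(L/h^2)$. For $\lambda>0$, the number of such sets is at most

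$$e^{O(\lambda L/h^2)}\prod_i\Big(1+\sum_{a=0,\pm1}e^{-\lambda|d_i+a|}\Big)\le\exp\Big[O\Big(\frac{\lambda L}{h^2}+\frac L{\lambda h}\Big)\Big],$$

by the law of large numbers. Take $\lambda=\sqrt h$. The non-isolated bonds contribute only a further factor $2^{O(L/h^2)}$. ∎

## 4. Eigenstates of the decimated and full chains

### 4.1 Participation entropy

For a normalized state $\Psi$, define

$$S_{\rm P}=-\sum_s|\Psi(s)|^2\ln|\Psi(s)|^2 .$$

An eigenstate supported on a cluster has $S_{\rm P}\le\ln|\mathcal C|$. By Theorem 1, its dimension $S_{\rm P}/\ln\mathcal N$ stays below 1 whenever $h>\Lambda$. For $\Lambda=1$, Theorem 2 bounds it asymptotically by $15/16$, $3/4$ and $39/64$ at $h=2$, $3$ and $4$. The crossing near $h=4$ in [8] therefore cannot mark the end of a phase of $\mathcal H_\Lambda$ with dimension 1.

Theorem 1 suggests a cheaper scheme. Let $\mathcal H_{\rm loc}$ keep all configurations but only the allowed exchanges. On $\mathcal K(s)$ it is a sum of independent block Hamiltonians. For regular $s$ the blocks have length $O(\ln L)$, so they can be diagonalized in time polynomial in $L$.

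An allowed isolated bond is a two-level system with detuning $\delta_i$ and hopping $\frac12$. Both of its eigenvectors have entropy $f(\delta_i)$, where $f(z)$ is the binary entropy of $\frac12(1+z/\sqrt{1+z^2})$. Counting bonds as for (10), the mean entropy per site of the product eigenstates of $\mathcal H_{\rm loc}$ is

$$\frac1{4h}\int_{-2\Lambda}^{2\Lambda}f(z)\,dz+O(h^{-2}).\tag{11}$$

Substituting $z=\cot\theta$ and integrating by parts twice gives

$$\int_{\mathbb R}f(z)\,dz=\int_0^\pi\cos\theta\,\ln\cot\tfrac\theta2\,d\theta=\pi .\tag{12}$$

The tails satisfy $f(z)=O(z^{-2}\ln|z|)$.

### 4.2 Strong-disorder law for the full chain

We now allow an open chain or a ring, with exchange terms $J_i\,\mathbf S_i\cdot\mathbf S_{i+1}$. The $J_i\in[0,2]$ are independent and identically distributed, have mean 1, and are independent of the fields. This includes (1).

The spectrum is almost surely simple, since its discriminant is a polynomial in the fields that is nonzero for widely separated fields. We make the following assumption.

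**Hypothesis (QL).** *There is an $r$ such that, for all large $h$ and all $L$, some unitary $U$ with $U^\dagger\mathcal HU$ diagonal has the following property. For each site $x$, outside an event of probability $h^{-3}$, and for each Pauli matrix $O$ at $x$, both $UOU^\dagger$ and $U^\dagger OU$ are within $h^{-3}$ in norm of operators supported within distance $r$ of $x$.*

For $J_i\equiv1$, (QL) is unproved. For an open chain with $J_i$ uniform on $[0,2]$, it follows from limited level attraction, as we now explain.

Ref. [3] treats $\sum_xu_x\sigma^z_x+\sum_I\gamma^{|I|}\xi_IW_I$, where $u_x$ and $\xi_I$ are independent and uniform on $[0,1]$ and $\|W_I\|\le1$. It assumes that the minimal level spacing on any $n$ consecutive sites is below $\epsilon$ with probability at most $C_0^n\epsilon^\nu$. For small $\gamma$, its Theorem 1 and Corollary 1 give a diagonalizing $U$ and a random set $\mathcal R$ with two properties:

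- the part of $UOU^\dagger$ or $U^\dagger OU$ that extends over $n$ further sites outside $\mathcal R$ has norm at most $C\gamma^{cn}\|O\|$;
- $\mathcal R$ covers at least half of a given interval of length $r$ with probability at most $\gamma^{c'r^\alpha}$, where $\alpha>0$.

The operator $\mathcal H/h+\sum_iS_i^z$ has this form with $\gamma^2=3/(2h)$, and has the same eigenvectors as $\mathcal H$. If it satisfies the level-spacing assumption with fixed $C_0$ and $\nu$, a large fixed $r$ gives (QL).

**Theorem 5.** *Assume (QL), and let $\langle\cdot\rangle$ average over the disorder and over all eigenstates of zero magnetization. Then, as $h\to\infty$,*

$$\limsup_{L\to\infty}\Big\langle\Big|\frac{S_{\rm P}}L-\frac\pi{4h}\Big|\Big\rangle=o(1/h).\tag{13}$$

The coefficient is the one suggested by the two-site resonance picture [5–7]. The theorem shows that no other process contributes at this order, even at $L=\infty$.

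*Proof.* Fix a large $\kappa$. Constants $C$ may depend on $r$ but not on $\kappa$. The terms $O(\cdot)$ and $o(\cdot)$ in $h$ are taken at fixed $\kappa$.

*Step 1: local bounds.* Group sites $i$ and $i+1$ together if $|d_i|\le\kappa<|d_{i\pm1}|$, and leave all other sites single. Let $\rho_G$ be the reduced state on a group $G$. Then

$$\sum_G\big[S(\operatorname{diag}\rho_G)-S(\rho_G)\big]\le S_{\rm P}\le\sum_GS(\operatorname{diag}\rho_G).\tag{14}$$

The upper bound is subadditivity (compare [14]). The lower bound is superadditivity of coherence [15], which holds because dephasing cannot increase the relative entropy of $|\Psi\rangle\langle\Psi|$ with respect to $\bigotimes_G\rho_G$.

For $x\in G$, put $v_x=S(\operatorname{diag}\rho_G)/|G|$ and $w_x=S(\rho_G)/|G|$. Both are determined by the nearby fields and the reduced state on $\{x-1,x,x+1\}$.

*Step 2: a chain of fixed length.* Let $I=[x-2r-2,x+2r+2]$. Write the Hamiltonian restricted to $I$ as $\mathcal H_I=\sum_{i\in I}h_iS_i^z+V$, with $\|V\|\le C$. Bars will denote averages over its eigenvectors.

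Consider the nonzero vectors $n\in\{0,\pm1\}^I$, up to sign. Let $g_1\le g_2$ be the two smallest values of $|\sum_in_ih_i|$. Any two such vectors are linearly independent. Hence $g_1$ has density at most $C/h$, and

$$\Pr(g_1\le a,\ g_2\le b)\le Cab/h^2 .$$

There are three cases.

(i) *$g_1>\kappa$.* All level spacings exceed 1, and each eigenvector has weight at most $C/g_1^2$ outside one configuration. So $w_x\le v_x\le Cg_1^{-2}\ln g_1$. This case contributes at most $C\ln\kappa/(\kappa h)$ to $\mathbb E\bar v_x$ and $\mathbb E\bar w_x$.

(ii) *$g_1\le\kappa$, $g_2>h^{1/2}$, and all diagonal entries of $\mathcal H_I$ are more than $h^{-1/4}$ apart.* This case has probability $O(1/h)$. The configurations form singlets, and doublets whose members differ by the vector $n$ attaining $g_1$. Different multiplets are separated in energy by at least $h^{1/2}/2$.

A Schrieffer–Wolff rotation with generator of norm $O(h^{-1/2})$ removes the couplings between multiplets, up to an error $O(h^{-1/2})$. The block-diagonal part has level spacings at least $h^{-1/4}$. So $\mathcal H_I$ has spacings at least $h^{-1/4}/2$, and its eigenvectors are within $O(h^{-1/4})$ of those of the block-diagonal part.

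The latter are configurations, unless $n$ is the exchange on some bond $j$. In that event, half of them are two-level eigenvectors on this bond. Their entropy is $f(\delta/J_j)$, with $\delta=d_j+J_{j-1}s_{j-1}-J_{j+1}s_{j+2}$. If $x\in\{j,j+1\}$, this bond is the group of $x$. Thus $w_x=o(1)$ throughout case (ii), and $v_x=o(1)$ except in these two-level states.

(iii) *The remaining event.* It has probability $O(h^{-3/2})+O(h^{-5/4})$.

In case (ii), two bonds contain $x$, each shares its entropy between two sites, and half of the eigenvectors are doublet states. Therefore

$$\mathbb E\bar v_x=\tfrac12\,\mathbb E\big[f(\delta/J_j);\,|d_j|\le\kappa\big]+\text{errors}.$$

The density of $d_j$ near zero is $1/(2h)$. Using (12) and $\mathbb EJ_j=1$, we obtain

$$\Big|\mathbb E\bar v_x-\frac\pi{4h}\Big|+\mathbb E\bar w_x\le\frac{C\ln\kappa}{\kappa h}+o(1/h).\tag{15}$$

*Step 3: transfer to length $L$.* Let $I_1=[x-r-1,x+r+1]$. Call $x$ *good* if case (i) or (ii) occurs and the property in (QL) holds at every site of $I_1$. Sites near the ends of an open chain are declared bad. The expected fraction of bad sites is $O(h^{-5/4})+O(1/L)$.

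Let $x$ be good. For $y\in I_1$, put $\tau_y=U\sigma_y^zU^\dagger$, and let $T_y$ be its normalized partial trace over the complement of $I$. Then $\|T_y-\tau_y\|\le2h^{-3}$.

Take the same partial trace of $[\mathcal H,\tau_y]=0$. Terms of $\mathcal H$ outside $I$ drop out by cyclicity. The two bonds leaving $I$ commute with $\tau_y$ up to $Ch^{-3}$. Hence $\|[\mathcal H_I,T_y]\|\le Ch^{-3}$.

The level spacings of $\mathcal H_I$ exceed $1/h$. So each eigenvector $\phi$ of $\mathcal H_I$, tensored with any exterior state, is an eigenvector of $\tau_y$ up to an error $Ch^{-2}$. The eigenvalue is a sign $t_y(\phi)$ that does not depend on the exterior state.

Let $\Pi_t$ be the joint spectral projector of $(\tau_y)_{y\in I_1}$ with label $t$. Its normalized trace is $2^{-|I_1|}$, and this equals the fraction of the $\phi$ with label $t$ up to $Ch^{-2}$. Since $|I|$ is fixed, for large $h$ every label is carried by equally many $\phi$.

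Let $O$ act on $\{x-1,x,x+1\}$, with $\|O\|\le1$. By (QL), $U^\dagger OU$ is within $Ch^{-3}$ of an operator $O'$ supported in $I_1$. Therefore

$$\big\|\Pi_tO\Pi_t-\langle t|O'|t\rangle\Pi_t\big\|\le Ch^{-3}.$$

An eigenstate of $\mathcal H$ and a $\phi$ with the same label thus have three-site reduced states within $Ch^{-2}$ of each other. By Fannes' inequality, their values of $v_x$ and $w_x$ agree up to $Ch^{-2}\ln h$.

*Step 4: summation.* Fix the disorder. The eigenstates of $\mathcal H$ are labelled by $t\in\{\pm1\}^L$. By Step 3, at a good site $v_x$ is within $Ch^{-2}\ln h$ of a bounded function of $t|_{I_1}$ whose mean is $\bar v_x$. The same holds for $w_x$.

By Hoeffding's inequality, the sums of these functions over good sites are within $L^{2/3}$ of their means, except for a fraction $Ce^{-cL^{1/3}}$ of the labels. This exceptional set is negligible also in the zero-magnetization sector, which holds a fraction of order $L^{-1/2}$ of all eigenstates. Each bad site contributes at most $\ln2$.

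Finally, $\bar v_x$ and $\bar w_x$ are local functions of the disorder and obey the law of large numbers. By (14) and (15), the left side of (13) is at most $C\ln\kappa/(\kappa h)+o(1/h)$. Let $h\to\infty$ and then $\kappa\to\infty$. ∎

## 5. Discussions and conclusions

The energy-window decimation fragments exactly when $h>\Lambda$. Up to a vanishing fraction of vertices, its clusters are those of local Fock-space percolation restricted to the window. The strong-disorder dimensions are collected below.

| Object | Earlier numerics | Limit $L\to\infty$ |
|---|---|---|
| Largest cluster | $\sim h^{-0.75}$ [8] | $(2\Lambda+1)/h+O(h^{-2})$ |
| Cluster of a typical vertex | – | $\Lambda/h+O(h^{-2})$ |
| Cluster of a highest-degree vertex | $\sim h^{-1}$, disorder-averaged size [8] | $O(h^{-3/2})$, typical sample |
| Eigenstates of $\mathcal H$ | $\sim h^{-1}$ [5] | $\pi/(4h\ln2)+o(1/h)$, under (QL) |

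The differences from the fitted exponents are compatible with the data of [8]. At $\Lambda=1$ and $h=10$, a ring of 28 sites has only about eight open bonds, far too few to form a reservoir.

The comparison with the full chain also shows how to choose the decimation. At $\Lambda=1$, a typical cluster supports an entropy of at most $(\ln2)L/h\approx0.69L/h$ to leading order. Under (QL), the true value is $\pi L/(4h)\approx0.79L/h$, so these clusters are exponentially too small. By (11) and (12), the local scheme reproduces the true coefficient with relative error $O(\ln\Lambda/\Lambda)$. Its cost is polynomial in $L$, rather than of order $2^{DL}$.

Theorem 5 remains conditional, and none of our results locates the MBL transition of the full chain. Whether eigenstates of $\mathcal H_\Lambda$ fill their clusters also remains open.
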